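# Global Loop Quantum Dynamics of the Schwarzschild Interior

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the global behavior of the improved loop quantum model of the Schwarzschild interior proposed by Böhmer and Vandersloot. A monotone function shows that every black hole solution, whatever its mass, tends to the same Nariai type universe. Towards the past the solution runs through infinitely many Schwarzschild phases, and we derive the law relating them, with its constant and an error bound. The spacetime has been regarded as geodesically complete. We show that it is not, since the whole sequence of phases is crossed in finite affine parameter. All curvature invariants are bounded, yet there is no extension, even with a merely continuous metric. The scheme thus removes the central singularity, but it has a null singularity as its past boundary.

## I. Introduction

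A quantum theory of gravity is expected to say what becomes of an observer who falls into a black hole. Loop quantum gravity can address this question in a simple setting, because the Schwarzschild interior is a homogeneous Kantowski-Sachs cosmology [1, 2]. Böhmer and Vandersloot (BV) [3] applied the improved dynamics of loop quantum cosmology [4] to this interior. Their numerical solutions avoid the singularity and settle into a Nariai type universe of Planckian radius. They later showed that this end state is linearly stable under homogeneous perturbations [5].

The model has since been studied in some detail. Chiou [6] found that a large black hole first passes through a cascade of classical phases of decreasing mass, and he estimated the masses from approximate bounce conditions. Joe and Singh [7] bounded the expansion and shear, and Dadhich, Joe and Singh [8] examined the constant curvature end states. Saini and Singh [9] proved that the metric stays regular for any finite comoving time. Gan et al. [10] found numerically that the horizon is replaced by an infinite sequence of transition surfaces. On the basis of [9], the spacetime is described in [10, 11] as geodesically complete. Most recently, Liang and Li [12] analyzed the future end, taking the approach to the Nariai solution from the numerical work.

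To our knowledge, neither convergence to the Nariai solution from black hole initial data nor the description of the past has been proved. In this paper we settle both ends of the evolution. We prove that the Nariai solution attracts every black hole solution (Theorem 1), and we obtain the asymptotic law of the cascade (Theorem 2). We then show that the accepted picture of the past is incorrect. Every causal geodesic with nonzero momentum along the cylinder is past incomplete (Theorem 3), and the spacetime has no continuous extension (Theorem 4). All arguments are analytic and concern the effective equations.

## II. Classical Framework

### A. Classical Hamiltonian

We use the variables of [3], with $\{b,p_b\}=G\gamma$ and $\{c,p_c\}=2G\gamma$. Let $\Delta$ be the area gap and $L_0$ the fiducial length. We measure lengths and proper time $t$ in units of $\ell=\gamma\sqrt\Delta$. The metric on $\mathbb R\times\mathbb R\times S^2$ is then

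$$g=-dt^2+a^2dx^2+r^2d\Omega^2,\qquad a=\frac{p_b}{L_0\sqrt{p_c}},\qquad r=\frac{\sqrt{p_c}}{\ell}.\tag{1}$$

With $\delta_b=\sqrt{\Delta/p_c}$ and $\delta_c=\sqrt{\Delta p_c}/p_b$, define

$$\xi=-b\delta_b,\qquad \zeta=c\delta_c,\qquad w=\xi+\zeta .$$

The classical and the effective Hamiltonians both have the form

$$H=\frac{Np_b\sqrt{p_c}}{2G\ell^2}\left[U(\xi,\zeta)-\frac1{r^2}\right],\tag{2}$$

where classically $U=\xi(2\zeta-\xi)$. The constraint is $U=r^{-2}$. On the constraint surface, Hamilton's equations in the time $t$ read

$$\frac{\dot p_b}{p_b}=\tfrac12U_\xi,\qquad \frac{\dot p_c}{p_c}=-U_\zeta,\qquad \delta_b\dot b=-\tfrac12\zeta U_\zeta,\qquad \delta_c\dot c=U+\tfrac12(\zeta U_\zeta-\xi U_\xi).$$

For any $U$ they reduce to a planar system and two quadratures,

$$\dot\xi=\tfrac w2U_\zeta,\qquad \dot\zeta=U-\tfrac w2U_\xi,\qquad \frac{\dot r}r=-\tfrac12U_\zeta,\qquad \frac{\dot a}a=\tfrac12(U_\xi+U_\zeta).\tag{3}$$

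It follows from (3) that

$$Q\equiv war^2=\frac{cp_c-bp_b}{\gamma\ell L_0}\qquad\text{satisfies}\qquad \dot Q=a .\tag{4}$$

This identity is known, see for instance [9]. We will use it to study geodesics.

### B. Schwarzschild solution

The classical interior with horizon radius $R=2m/\ell$ is

$$\dot r=-\sqrt{R/r-1},\qquad a=\frac{2Q_0}{R}\sqrt{R/r-1},\tag{5}$$

where the constant $Q_0$ fixes the scale of $x$. Here $\xi=-\dot r/r$ and $\zeta=\dot a/a$ are positive, and

$$r+r^3\xi^2=R,\qquad Q=Q_0\,(3-2r/R).$$

Thus $Q$ triples between the horizon and the singularity.

### C. Nariai solution

A metric (1) with constant $r$ and $a\propto e^{ht}$, $h>0$, is the expanding patch of $dS_2\times S^2$. We call it a Nariai type universe. Such a solution corresponds to a fixed point of the planar system in (3).

### D. Causal geodesics

A causal geodesic with affine parameter $\tau$ has a conserved momentum $P=a^2\,dx/d\tau$ and a conserved angular momentum $L\ge0$. It obeys

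$$\Big(\frac{dt}{d\tau}\Big)^2=\kappa+\frac{P^2}{a^2}+\frac{L^2}{r^2},\tag{6}$$

with $\kappa=1$ for unit timelike geodesics and $\kappa=0$ for null ones. By (4),

$$|P|\,d\tau\le a\,dt=dQ ,\tag{7}$$

with equality for radial light rays. Hence $Q$ is an affine parameter on radial light rays, both classically and in the effective theory.

## III. Effective Loop Quantum Dynamics

### A. Improved quantum Hamiltonian

The BV Hamiltonian is (2) with

$$U=\sin\xi\,(2\sin\zeta-\sin\xi).$$

The equations of motion (3) become

$$\dot\xi=w\sin\xi\cos\zeta,\qquad \dot\zeta=U-w\cos\xi\,(\sin\zeta-\sin\xi),\qquad \dot r=-r\sin\xi\cos\zeta .\tag{8}$$

Schwarzschild initial data have small positive $\xi$ and $\zeta$. They lie in the component

$$\mathcal B=\{0<\xi<\pi,\ \ \zeta_0(\xi)<\zeta<\pi-\zeta_0(\xi)\},\qquad \zeta_0(\xi)=\arcsin\big(\tfrac12\sin\xi\big),$$

of the set $U>0$. Since $\dot U=UU_\zeta$ and $U_\zeta$ is bounded, no orbit reaches $\partial\mathcal B$ in finite time. Solutions in $\mathcal B$ therefore exist for all real $t$.

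In $\mathcal B$ we have $0<w<2\pi$, $U\le1$ and $U\le2\xi\zeta\le w^2/2$. Together with $a=QU/w$ this gives

$$Q>0,\qquad r\ge1,\qquad rw\ge\sqrt2,\qquad a\le\pi Q .\tag{9}$$

### B. Approach to the Nariai solution

A fixed point must have $\zeta=\pi/2$. On that line $\dot\zeta>0$ for $\xi\ge\pi/2$, while for $\xi<\pi/2$

$$\dot\zeta=\cos\xi\,(1-\sin\xi)\left[\frac{2-\sin\xi}{1-\sin\xi}\tan\xi-\xi-\frac\pi2\right].$$

The bracket is strictly increasing, is negative at $\xi=\pi/6$, and diverges at $\pi/2$. So there is exactly one fixed point $(\xi_*,\pi/2)$, with $\pi/6<\xi_*<\pi/2$. Other orbits cross the line downwards where $\xi<\xi_*$ and upwards where $\xi>\xi_*$. The fixed point is the Nariai solution of [3], with

$$r_*^{-2}=\sin\xi_*(2-\sin\xi_*),\qquad h=\cos\xi_*(1-\sin\xi_*).$$

Now consider the function

$$F=r\Big(\xi+\frac\pi2\Big)=\frac1\ell\Big(\frac\pi2\sqrt{p_c}-\sqrt\Delta\,b\Big).$$

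From (8) we find

$$\dot F=-r\sin\xi\,\Big(\frac\pi2-\zeta\Big)\cos\zeta\le0,\tag{10}$$

with equality only on the line $\zeta=\pi/2$. Since $r=U^{-1/2}$ diverges at $\partial\mathcal B$, the sublevel sets of $F$ are compact in $\mathcal B$. The only invariant subset of the line is the fixed point. By LaSalle's invariance principle, every orbit converges to it as $t\to+\infty$.

If $F$ stayed bounded as $t\to-\infty$, the same argument would give convergence to the fixed point in the past as well. Then $F$ would be constant, and so would the orbit. Hence $r\to\infty$ in the past on every other orbit. Finally, $\pi/2<F/r<3\pi/2$ gives

$$r(t')\le3\,r(t)\qquad\text{for all }t'\ge t .\tag{11}$$

The rate of approach follows from the linearization of (8) at the fixed point,

$$\begin{pmatrix}0&-w_*\sin\xi_*\\ h+w_*(1-\sin\xi_*)(1+2\sin\xi_*)&-h\end{pmatrix}.$$

Because $\sin\xi_*>1/2$ and $w_*>1$, the determinant exceeds $1-\sin\xi_*>h>h^2/4$. The eigenvalues are thus $-h/2\pm i\omega$ with $\omega\neq0$. We have proved the following.

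**Theorem 1.** *Every solution in $\mathcal B$ exists for all $t$ and obeys $p_c\ge\gamma^2\Delta$ and (11). As $t\to+\infty$,*

$$r=r_*+O(e^{-ht/2}),\qquad a=a_\infty e^{ht}\big(1+O(e^{-ht/2})\big),\qquad a_\infty>0.$$

*Except for the Nariai solution itself, $r\to\infty$ as $t\to-\infty$.*

The root is $\xi_*\approx0.587$. This gives $h/\sin\xi_*\approx0.670$, which is the exponent $\alpha$ of [3]. From now on, a *black hole solution* means any solution in $\mathcal B$ other than the fixed point.

### C. The cascade of Schwarzschild phases

We call the part of an orbit between two consecutive maxima of $r$ a *cycle*. In its contracting half, $\zeta<\pi/2$ and $\xi$ increases. In its expanding half, $\zeta>\pi/2$ and $\xi$ decreases. On both halves

$$\frac{d\ln r}{d\xi}=-\frac1w .\tag{12}$$

Below, $K$ denotes positive constants independent of the solution, and $f\asymp g$ means $K^{-1}g\le f\le Kg$.

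Put $\hat\zeta=\min(\zeta,\pi-\zeta)$, so that $U=2\sin\xi\,(\sin\hat\zeta-\sin\zeta_0)$. Since $\zeta_0<\hat\zeta\le\pi/2$ and $\zeta_0\le\pi/6$, the ratio

$$\Theta=\frac{\hat\zeta-\zeta_0}{\sin\hat\zeta-\sin\zeta_0}$$

is bounded and equals $1+O(\hat\zeta^2)$. In particular,

$$0<\hat\zeta-\zeta_0\le KU/\sin\xi .\tag{13}$$

**An approximate invariant.** We replace the classical constant $r+r^3\xi^2$ by

$$S=r+r^3\Phi(\xi),\qquad \Phi(\xi)=\xi^2\exp\int_0^\xi\Big(\frac3{s+\zeta_0(s)}-\frac2s\Big)ds .$$

The integrand is $O(s)$, and it is nonnegative because $\zeta_0(s)\le s/2$. Hence $\xi^2\le\Phi=\xi^2(1+O(\xi^2))$, and $\Phi'=3\Phi/(\xi+\zeta_0)$. Where $\zeta<\pi/2$, equation (12) and the constraint give

$$\frac{dS}{d\xi}=\frac rw\left[\frac{3\Phi\,\Theta}{2(\xi+\zeta_0)\sin\xi}-1\right].$$

The bracket is $O(w^2)$ for $\xi\le\pi/2$ and $O(1/\sin\xi)$ for $\xi\ge\pi/2$. Therefore

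$$\Big|\frac{dS}{d\xi}\Big|\le Krw\quad(\xi\le\tfrac\pi2),\qquad \Big|\frac{dS}{d\xi}\Big|\le\frac{Kr}{\sin\xi}\quad(\xi\ge\tfrac\pi2).\tag{14}$$

Since $r\le S$, the first bound implies $|d\ln S/d\xi|\le K$ for $\xi\le\pi/2$.

This already shows that there are infinitely many cycles in the past. Otherwise $r\to\infty$ would require $\zeta<\pi/2$ at all early times, and (12) would then force $\xi\to0$. But then $S$ is bounded, and so is $r$, a contradiction. There are also infinitely many cycles in the future, because the fixed point is a focus.

**The change of mass.** Consider a cycle that starts with $r=R\gg1$ and $Q=Q_0$, and put

$$\epsilon=R^{-2/3}\ln R .$$

At the start $\zeta=\pi/2$ and $\xi<\xi_*$, so $\xi\asymp R^{-2}$ and $S=R+O(1/R)$. While $\xi\le\pi/2$ in the contracting half, we have $S=r^3(U+\Phi)\asymp R$. Hence

$$K^{-1}R^{1/3}\le r\le KR^{1/3}\xi^{-2/3}.$$

The half ends at a point with $\zeta=\pi/2$ and $\xi>\xi_*$. As $U$ is small, this cannot happen while $\xi\le\pi/2$.

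Once $\xi$ has reached $\pi/2$, we have $w\ge\pi/2$ for the rest of the cycle. By (12), $r\asymp R^{1/3}$ there. The contracting half thus ends at $\pi-\xi\asymp R^{-2/3}$, and the expanding half ends at $\xi\asymp R^{-2/3}$. Throughout the cycle $U\le KR^{-2/3}$ and $\sin\xi\ge K^{-1}R^{-2}$, so

$$\int_{\rm cycle}\frac U{\sin\xi}\,|d\xi|=O(\epsilon).\tag{15}$$

We now integrate (14). For $\xi\le\pi/2$, the bound (13) gives $w\le K(\xi+U/\xi)$. The first term contributes $O(R^{1/3})$ to $\int rw\,d\xi$. The second contributes $O(R\epsilon)$, by (15) and $r\le R$. The range $\xi\ge\pi/2$ contributes $O(R^{1/3}\ln R)=O(R\epsilon)$. So the total variation of $\ln S$ over the contracting half is $O(\epsilon)$, and the minimum radius satisfies

$$r_{\min}^3\,\Phi(\pi)=R\,(1+O(\epsilon)).$$

On the expanding half, (13) gives $1/w=1/(\xi+\pi-\zeta_0)+O(U/\sin\xi)$. Integrating (12) and using (15), we find that the next maximum is $R'=CR^{1/3}(1+O(\epsilon))$, where

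$$C=\pi^{-2/3}\exp\int_0^\pi\left[\frac1{\xi+\pi-\zeta_0(\xi)}-\frac1{\xi+\zeta_0(\xi)}+\frac2{3\xi}\right]d\xi .\tag{16}$$

A quadrature by hand gives $C\approx0.83$. No argument below uses this value.

**The change of $Q$.** We have $\dot Q/Q=U/w$. We divide the cycle into three kinds of intervals.

(a) Suppose $\pi/4\le\zeta\le3\pi/4$. Then $\sin\xi=O(U)$ and $\dot\zeta=-w\cos\xi\sin\zeta+O(U)$, which is bounded away from zero. Each such interval contains a turning point of $r$, so there are three of them, each of bounded duration. On them $\ln Q$ and $\ln r$ change by $O(\epsilon)$.

(b) Suppose $\zeta<\pi/4$ and $\xi\le\pi/2$. Then

$$\frac{d\ln Q}{d\xi}=\frac U{w^2\sin\xi\cos\zeta}=\frac U{\xi w^2}\big(1+O(w^2)\big).\tag{17}$$

Put $\chi=3-2r/S$. Using $3S-2r=r^3(U+3\Phi)$ and (12), we get

$$d\ln\chi=\frac{2U}{w\,(U+3\Phi)}\,d\xi+O(|d\ln S|).$$

Here $U+3\Phi=2\xi w\,(1+O(w^2))$. Also $U+3\Phi\ge K^{-1}\xi w$, because $\Phi\ge\xi^2$. The leading terms of $d\ln Q$ and $d\ln\chi$ therefore cancel, leaving

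$$|d\ln(Q/\chi)|\le K\,\frac U\xi\,d\xi+K\,|d\ln S| .$$

The total variation is $O(\epsilon)$.

(c) Everywhere else $w\ge\pi/2$ and $|\cos\zeta|\ge1/\sqrt2$. So $|d\ln Q|\le KU|d\xi|/\sin\xi$, and the total is $O(\epsilon)$ by (15).

Before (b) we have $r/R=1+O(\epsilon)$, and after (b) we have $r/R=O(\epsilon)$. Hence $Q/Q_0=3-2r/R+O(\epsilon)$ on the whole cycle.

Finally, let $r/R$ lie in a compact subinterval of $(0,1)$. Then $r^2\Phi=S/r-1$ and (13) give $w=O(1/R)$, so $\dot r^2=(R/r-1)(1+O(\epsilon))$. From (12) and (17), $a/|\dot r|=|dQ/dr|$ equals $2Q/(S\chi)$, and hence $2Q_0/R$, up to factors $1+O(\epsilon)$. We collect these results.

**Theorem 2.** *Every black hole solution consists of cycles labeled by $k\in\mathbb Z$, starting at $r=R_k$ and $Q=Q_k$. For large $R_k$, with $\epsilon_k=R_k^{-2/3}\ln R_k$ and $C$ given by (16),*

$$R_{k+1}=C\,R_k^{1/3}\big(1+O(\epsilon_k)\big),\qquad Q_{k+1}=3\,Q_k\big(1+O(\epsilon_k)\big).\tag{18}$$

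*Throughout the cycle,*

$$r\ge K^{-1}R_k^{1/3},\qquad Q/Q_k=3-2r/R_k+O(\epsilon_k).\tag{19}$$

*For $r/R_k$ in a compact subinterval of $(0,1)$, the Schwarzschild relations (5) hold with $(R,Q_0)=(R_k,Q_k)$, up to relative errors $O(\epsilon_k)$.*

The picture of a cascade is due to Chiou [6]. Theorem 2 proves it, determines the constant, and adds the law for $Q$. It shows that a black hole of large radius $R$ reaches Planckian size after $\log_3\ln R+O(1)$ cycles.

Towards the past $R_k\to\infty$, so (18) gives $\ln R_k\asymp3^{|k|}$. The errors $\epsilon_k$ are then summable, and

$$Q_k\asymp3^{-|k|},\qquad \ln R_k\asymp1/Q_k\qquad(k\to-\infty).\tag{20}$$

From here on, constants may depend on the solution. In particular, $Q$ ranges over $(0,\infty)$.

### D. Geodesics and curvature

By Theorem 1 and (6), $dt/d\tau$ is bounded towards the future on every causal geodesic. If $P=0$, it is also bounded towards the past, because $r\ge1$. If $P\ne0$, then (7) and $Q>0$ bound the affine length to the past of any point by $Q/|P|$.

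The curvature scalars give no sign of this. In the comoving orthonormal frame, the components of the Riemann tensor and of its covariant derivatives are polynomials in $r^{-2}$, $\dot a/a$, $\dot r/r$ and their time derivatives. By (3), these are smooth functions on the compact closure of $\mathcal B$.

On the other hand, a radial light ray with tangent $n=d/dQ$ has $\mathrm{Ric}(n,n)=-2r^{-1}d^2r/dQ^2$. If this were bounded as $Q\to0$, then $r$ would be bounded, contrary to Theorem 1.

**Theorem 3.** *Every black hole solution is future causally geodesically complete. A causal geodesic is past complete if and only if $P=0$. Each polynomial invariant of the curvature and its covariant derivatives is bounded by a constant independent of the solution. Along radial light rays, $\mathrm{Ric}(n,n)$ is unbounded towards the past.*

This is consistent with the finite time estimates of [9]. The inference to completeness fails because an infinite range of comoving time corresponds to a finite range of affine parameter.

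### E. The past boundary

Incompleteness alone could signal a horizon, as it does for (5). We now show that the spacetime $M$ of a black hole solution has no $C^0$ extension. This means that $M$ is not a proper open subset of a connected, time oriented four-manifold with a continuous Lorentzian metric $\tilde g$ extending $g$.

We use two published facts.

1. In any $C^0$ extension, some smooth timelike curve lies in $M$ except for one endpoint on $\partial M$ [13].
2. If $M$ is globally hyperbolic and future timelike geodesically complete, this cannot be a future endpoint [14].

The surfaces of constant $t$ are Cauchy surfaces, so both facts apply. Our obstruction is the volume of small causal diamonds. The idea of comparing this volume with the Minkowski value $\pi\tau^4/24$ is due to Le [15], see also [16].

**Volume of a diamond.** With $v=\int dt/a-x$, the metric becomes

$$g=-2\,dQ\,dv+a^2dv^2+r^2d\Omega^2 .$$

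On a future directed causal curve, $dv\ge0$ and $r^2d\Omega^2\le2\,dQ\,dv$. By the Cauchy-Schwarz inequality, the angle $\theta$ traversed obeys

$$\theta^2\le2\,(v_{\rm final}-v_{\rm initial})\int dQ/r^2 .$$

Consider the diamond $\Diamond(p,q)=J^+(p)\cap J^-(q)$. Put

$$v_{pq}=v(q)-v(p),\qquad \sigma_1=\int_{Q(p)}^{Q}\frac{dQ'}{r^2},\qquad \sigma_2=\int_Q^{Q(q)}\frac{dQ'}{r^2}.$$

At fixed $Q$ and $v$, the diamond lies in a spherical cap of solid angle at most $2\pi\min\{\sigma_1(v-v(p)),\ \sigma_2(v(q)-v)\}$. The volume element is $r^2\,dQ\,dv\,d\Omega$. Integrating over $v$ gives

$$\mathrm{vol}\,\Diamond(p,q)\le\pi v_{pq}^2\int\frac{r^2\sigma_1\sigma_2}{\sigma_1+\sigma_2}\,dQ .$$

Take $Q(p)=2Q_k$ and $Q(q)=4Q_k$, and let $k\to-\infty$. Write $s=Q/Q_k$, and denote the integrand by $Q_kI(s)$. By (11), $I\le r^2\sigma_1/Q_k\le9(s-2)$. By (18) and (19), $r\ge K^{-1}R_{k+1}$ for $2\le s\le4$, and there are two ranges.

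- For $2\le s<3$ we have $r/R_k\to(3-s)/2$, uniformly on compact sets. So $I\le r^2\sigma_1/Q_k\to(s-2)(3-s)$.
- For $3<s\le4$ we have $r/R_{k+1}\to(9-s)/6$. The range $s<3$ drops out of $R_{k+1}^2\sigma_1/Q_k$, because $R_{k+1}/r$ is bounded and tends to zero there. Integration then gives $I\to(s-3)(4-s)$.

Each of these limits has integral $1/6$. By dominated convergence,

$$\mathrm{vol}\,\Diamond(p,q)\le\Big(\frac\pi3+o(1)\Big)Q_k^2\,v_{pq}^2 .\tag{21}$$

**Geodesics in a boundary chart.** Suppose that an extension exists. Then a future directed timelike curve enters $M$ from a point $o\in\partial M$. Choose coordinates $X^\mu$ on a small ball $B$ centered at $o$ in which $\tilde g(o)$ is the Minkowski metric and the curve is the positive $X^0$ axis $\Gamma$. Along $\Gamma$ we have $Q\to0$ at $o$. We write $\Gamma(Q)$ for the point at level $Q$ and $f(Q)$ for its $X^0$ coordinate.

Let $W$ be the component of $M\cap B$ containing $\Gamma$. By the second fact, a smooth future directed timelike curve in $B$ that starts in $W$ stays in $W$.

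Let $p,q\in\Gamma$ be near $o$, with $T=X^0(q)-X^0(p)>0$. Causal curves from $p$ to $q$ in $W$ lie in $\Diamond(p,q)$, which is compact in $M$. They also lie in a slightly widened coordinate diamond, which is compact in $B$. Since $W$ is closed in $M\cap B$, they stay in a compact subset of $W$. The usual Avez-Seifert argument then gives a longest such curve $\beta$, which is a timelike geodesic. We parametrize it by proper time from $p$.

As $p,q\to o$, the length of $\beta$ is $T(1+o(1))$, and uniformly in $\tau$

$$\beta(\tau)=p+\tau\,\partial_0+o(T).\tag{22}$$

Indeed, on the coordinate diamond $\tilde g\ge-(1+\nu)(dX^0)^2+(1-\nu)\,d\mathbf X^2$ with $\nu\to0$. The two arcs into which $\beta(\tau)$ divides $\beta$ are no longer than the intervals between their endpoints in this flat metric. Their total length is at least that of the axis, which is $T(1-o(1))$. The reverse triangle inequality is therefore asymptotically saturated, which gives (22).

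With $A^2=1+L^2/r^2$ and $E=dQ/d\tau=\sqrt{P^2+a^2A^2}$, the conservation laws on $\beta$ read

$$P\,d\tau=dQ-a^2dv,\qquad \frac{dv}{d\tau}=\frac{A^2}{E+P}.\tag{23}$$

We reach a contradiction in three steps.

*Step 1: $v$ is bounded on $\Gamma$ near $o$, possibly after the reflection $x\to-x$.*

Fix $q$ so close to $o$ that $\beta$ has length at most 1, and let $p\to o$. The angle traversed by $\beta$ is at most $\pi$. Otherwise, rotations about the initial point on the sphere would produce an interior conjugate point, and $\beta$ could be lengthened within $W$. Hence $\int(1+L/r^2)\,d\tau\le1+\pi$.

Since $r\ge1$, we have $1+L/r^2\ge A/r$ and $A^2\ge(1+L^2)/r^2$. Using (6),

$$\int_{t(p)}^{t(q)}\left(1+\frac{P^2}{1+L^2}\,\frac{r^2}{a^2}\right)^{-1/2}\frac{dt}r\le1+\pi .$$

But $dt/r=rw\,dQ/Q\ge\sqrt2\,dQ/Q$ by (9), so $\int_{-\infty}dt/r$ diverges. By Fatou's lemma, $P^2/(1+L^2)$ stays bounded away from zero as $p\to o$.

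Pass to a sequence on which $P$ has one sign, and reflect $x$ if necessary to make it positive. Then (23) gives $dv/dQ\le(1+L^2)/(2P^2)\le K$, so $v(p)$ is bounded along the sequence. As $v$ is monotone on $\Gamma$, it has a finite limit at $o$. In particular, $v_{pq}\to0$ as $p,q\to o$.

*Step 2: $f(2Q)-f(Q)\ge K^{-1}Q^2$ for small $Q$.*

Let $p,q\to o$ with $Q(q)/Q(p)$ fixed. Equation (23), the bound $a\le\pi Q$ and Step 1 give

$$P\tau=Q(\beta(\tau))-Q(p)+o(Q(p)).\tag{24}$$

So $P>0$, and proper time on $\beta$ is asymptotically proportional to the increase of $Q$.

Take $p=\Gamma(Q/2)$ and $q=\Gamma(2Q)$. By (22) and (24), $\beta$ reaches the level $Q$ at the point $p+\frac T3\partial_0+o(T)$. The axis point $p+\frac T4\partial_0$ lies in its past, and hence at a lower level. Therefore

$$f(Q)-f(Q/2)\ge\frac T4\ge\frac14\big[f(2Q)-f(Q)\big].$$

The positive continuous function $[f(2Q)-f(Q)]/Q^2$ thus does not decrease when $Q$ is halved. This proves the claim.

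*Step 3: comparison of volumes.*

Take $p=\Gamma(2Q_k)$ and $q=\Gamma(11Q_k)$, with $k\to-\infty$. By Step 2, $T\ge K^{-1}Q_k^2$.

The arc $10Q_k\le Q\le11Q_k$ of $\beta$ has length $(\frac19+o(1))T$. It comes after the start of cycle $k+2$, so $r\le3R_{k+2}$ on it. We integrate the causal inequality $L/r\le\sqrt{2\,(dQ/d\tau)(dv/d\tau)}$ over this arc and apply the Cauchy-Schwarz inequality. The result is

$$L\le KR_{k+2}\sqrt{Q_kv_{pq}}\,/\,T\le KR_{k+1}^{1/3}Q_k^{-2}.$$

Let $q'=\beta(\tau')$ be the point at level $4Q_k$. Between $p$ and $q'$ we have $r\ge K^{-1}R_{k+1}$. There, by (20),

$$L/r\le KR_{k+1}^{-2/3}Q_k^{-2}\to0 .$$

Equation (23) now gives $dv/d\tau\le(1+o(1))/(2P)$ on this part of $\beta$, and (24) gives $P\tau'=2Q_k(1+o(1))$. Hence $v_{pq'}\le(1+o(1))\,\tau'^2/(4Q_k)$. Inserting this in (21) yields

$$\mathrm{vol}\,\Diamond(p,q')\le\Big(\frac\pi{48}+o(1)\Big)\tau'^4 .$$

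On the other hand, $\tau'=(\frac29+o(1))T$, and $q'=p+\tau'\partial_0+o(T)$ by (22). Consider the points that are joined to both $p$ and $q'$ by straight timelike coordinate segments. They lie in $W$, as do the segments, and so they belong to $\Diamond(p,q')$. Since $\tilde g$ tends to the Minkowski metric at $o$, they fill a volume $(\frac\pi{24}+o(1))\,\tau'^4$. This is twice the upper bound, a contradiction.

**Theorem 4.** *No black hole solution of the BV model admits a $C^0$ extension.*

The conformal diagram follows from the behavior of $\int dt/a$. This integral converges in the future by Theorem 1. It diverges in the past, because $dt/a=dQ/a^2\ge dQ/(\pi Q)^2$. The diagram is therefore a triangle. Its upper side is the spacelike infinity of the Nariai region. Its two lower sides are null and singular, and the Schwarzschild phases accumulate on them.

## IV. Discussion

The conclusion of Böhmer and Vandersloot about the future holds in full. For every mass, and for all initial data in $\mathcal B$, an infalling observer lives forever and approaches the same Nariai type universe. No large white hole can form, since (11) forbids the radius from ever regrowing by more than a factor of three. Theorem 1 also supplies the convergence on which the analysis of the future end in [12] rests.

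Towards the past, the result differs from the description in [10, 11]. The infinite sequence of transition surfaces does exist, but it occupies a finite affine interval. Along it the radius grows as $\ln r\asymp1/Q$. The limit is not a horizon, since nothing can be attached to it continuously. The model thus shows that universal bounds on the expansion, the shear and all curvature invariants do not establish singularity resolution.

These statements concern the homogeneous effective equations. They do not show that those equations approximate the quantum theory. There is reason for caution in the Nariai region, where the area of the spheres falls below the area gap [17]. We also do not exclude joining one Schwarzschild phase to an exterior by using different dynamics near the horizon. Theorem 4 shows that some such change is necessary, because following the BV equations further into the past never produces an exterior.

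## Appendix: Alternative Quantum Hamiltonians

One might try to restore completeness by changing the holonomy functions. Let $U$ in (2) be any smooth function with

$$U(\xi,-\xi)\le0\qquad\text{for all }\xi .$$

The line $\zeta=-\xi$ is the isotropic sector, and the condition says that the corresponding flat isotropic model has nonnegative energy density. It holds for $U=\phi(\xi)\,[2\phi(\zeta)-\phi(\xi)]$ with any odd function $\phi$, since then $U(\xi,-\xi)=-3\phi(\xi)^2$.

The vacuum constraint $U=r^{-2}>0$ now excludes $w=0$, so $Q$ never vanishes. Equation (4) holds for every $U$, so $Q$ is an increasing affine parameter on radial light rays. An increasing function of fixed sign is bounded at one end of its domain. Hence every vacuum Kantowski-Sachs solution of every such Hamiltonian is null geodesically incomplete. This includes the BV solutions in the other components of $U>0$. Whether the incomplete end is a horizon or a singularity depends on $U$.
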